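\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Gmp}[1]{\mathbb{G}_m^{\wedge #1}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\KGL}{\mathrm{KGL}}
\newcommand{\KW}{\mathrm{KW}}
\newcommand{\kw}{\mathrm{kw}}
\newcommand{\HW}{\mathrm{HW}}
\newcommand{\MSL}{\mathrm{MSL}}
\newcommand{\MSp}{\mathrm{MSp}}
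\newcommand{\SL}{\mathrm{SL}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ul}{\underline}
\newcommand{\uK}{\underline{K}^W}
\newcommand{\uk}{\underline{k}^M}
\newcommand{\upi}{\underline{\pi}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\title[A geometric resolution of the $\eta$-periodic sphere]{A geometric resolution of the $\eta$-periodic motivic sphere over any base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over every scheme, with no condition on the residue characteristics, the $2$-local $\eta$-periodic motivic sphere is the fiber of a map $\kw_{(2)}\to\Sigma^4\kw_{(2)}$, where $\kw$ is connective Witt theory.
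Moreover this resolution is geometric: $\kw_{(2)}$ is the $2$-local $\eta$-periodization of the Thom spectrum $\MSL_3$, and the map is given by a Pontryagin class.
This strengthens a theorem of Bachmann and Hopkins for fields of characteristic $\ne 2$.
As applications we split $2$-local $\eta$-periodic symplectic and special linear cobordism into copies of $\kw_{(2)}$, and compute the $\eta$-periodic stable stems of $\Z$ and of fields of characteristic $2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The $\eta$-periodic sphere}
Let $\SH(S)$ be the motivic stable homotopy category of a scheme $S$, and $\eta\colon\Gm\to\one$ the Hopf map.
Over a field $k$, Morel showed that $\pi_0\one[\eta^{-1}]$ is the Witt ring $\W(k)$.
When $k$ has characteristic $\ne 2$, Bachmann and Hopkins \cite{BH20} obtained all the higher homotopy groups from a fiber sequence
\begin{equation}\label{eq:main}
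\one[\eta^{-1}]_{(2)}\to\kw_{(2)}\xrightarrow{\varphi}\Sigma^4\kw_{(2)}.
\end{equation}
Here $\kw$ is the connective cover of the Witt theory spectrum $\KW$, and $\beta\varphi=\psi^3-1$, where $\beta$ is the Bott element and $\psi^3$ an Adams operation.
Bachmann \cite{Bac22} extended \eqref{eq:main} to schemes over $\Z[1/2]$.

Calm\`es, Harpaz and Nardin \cite{CHN} have since constructed $\KW$ over all schemes.
We put $\kw_\Z=(\KW_\Z)_{\ge0}$, and for any $S$ we let $\kw_S$ be the pullback of $\kw_\Z$.
In characteristic $2$ this spectrum looks different, because $\beta$ acquires a square root $\mu$ of degree $2$.

\subsection{Main results}
Let $\MSL_3=\Sigma^{-6,-3}\Th(\gamma_3)$ be the Thom spectrum of the tautological bundle on $B\SL_3$.
It carries a Thom class $u\in\kw^0(\MSL_3)$, and there is a class $p\in\kw^4(B\SL_3)$ restricting on $B\SL_2$ to the square of the Borel class.
Up to normalization $p$ is the first Pontryagin class; see \S\ref{sec:thom}.

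\begin{theorem}[see Theorems \ref{thm:main} and \ref{thm:basechange}]\label{thm:intro}
Let $S$ be any scheme.
\begin{enumerate}
\item The map $u\colon\MSL_3[\eta^{-1}]_{(2)}\to\kw_{(2)}$ is an equivalence in $\SH(S)$.
\item Define $\varphi\colon\kw_{(2)}\to\Sigma^4\kw_{(2)}$ by $\varphi\circ u=-\frac13\,pu$.
Then \eqref{eq:main} is a fiber sequence in $\SH(S)$, and $\psi^3:=1+\beta\varphi$ is a homotopy ring map.
Over a field of characteristic $\ne2$, these are the maps of \cite{BH20}.
\item If $S$ is essentially smooth over a field, or over a Dedekind domain of characteristic $0$ with finite residue fields, then $\kw_S\simeq(\KW_S)_{\ge0}$.
\end{enumerate}
\end{theorem}

Thus \eqref{eq:main} is the cofiber sequence of the bottom cell of $\MSL_3$.
No hypothesis on $S$ remains in (1) and (2).
The localization at $2$ can be omitted from \eqref{eq:main} exactly when no residue field of $S$ is orderable (Proposition \ref{prop:sharp}).
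We do not know whether (3) holds for all schemes.

\begin{corollary}[see Theorem \ref{thm:split}]\label{cor:intro-split}
Over any scheme, $\Sigma^2\kw_{(2)}$ is a retract of $\Sigma^\infty\HP^\infty[\eta^{-1}]_{(2)}$, and there are equivalences of spectra
\[
\MSp[\eta^{-1}]_{(2)}\simeq\kw_{(2)}[y_1,y_3,y_4,y_5,\dots],\qquad
\MSL[\eta^{-1}]_{(2)}\simeq\kw_{(2)}[y_4,y_6,y_8,\dots].
\]
Here $|y_j|=2j$, and each right hand side is a sum of suspensions of $\kw_{(2)}$ indexed by monomials.
\end{corollary}

\begin{corollary}[see Theorem \ref{thm:stems}]
Over a field of characteristic $2$ we have $\upi_*\one[\eta^{-1}]\simeq\ul W[\mu,\sigma]/(\sigma^2)$, with $|\mu|=2$ and $|\sigma|=3$.
Over $\Z$, the groups $\pi_m\one[\eta^{-1}]$ for $m=0,\dots,7$ are
\[ \Z,\ \Z/2,\ 0,\ \Z/24,\ \Z/2,\ \Z/2,\ 0,\ \Z/240. \]
\end{corollary}

\begin{remark}[Earlier work]
The closest work at the prime $2$ is by R\"ondigs \cite{Ron26}, building on \cite{KRO}.
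He determines $\upi_*\kw$ in characteristic $2$.
He also establishes cellularity of $\kw$, and a purity result for $\one[\eta^{-1}]$, over Dedekind domains of mixed characteristic.
Over such bases these results overlap with (2) and (3), and we claim no priority for them or for their consequences.
Our proofs do not use his cellularity or purity results.
To our knowledge Theorem \ref{thm:intro}(1), the resulting description of $\varphi$, and Corollary \ref{cor:intro-split} are new over every base, even $\CC$.

In characteristic $2$ we depend on two recent preprints: the computation of the dual Steenrod algebra at the characteristic by Bachmann--Hopkins \cite{BH26}, and Bertizzolo's effectivity theorem \cite{Ber26}.
The former also computes the $2$-complete stable stems in characteristic $2$ in terms of the Adams--Novikov $E_2$-term.
Our answer in characteristic $2$ is the one suggested by that result and \cite{AM17}.
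\end{remark}

\subsection{Proof sketch}
Equivalences over $\Z$ can be tested on residue fields, once we know that $\kw_\Z$ restricts to the connective cover on each of them.
This comes down to bounding the homotopy sheaves of the nearby cycles $\Psi(\HW)$ of Witt cohomology.
Modulo $\eta$ the bound follows from purity for motivic cohomology.
We pass to $\HW$ by means of a formula for $\Psi$ in terms of henselized simplices, on which high powers of the fundamental ideal vanish.

Away from characteristic $2$, part (1) follows by computing the classes $\varphi^i\circ u$.
Over $\F_2$ we bound $\HW_*\kw$ from both sides.
The upper bound comes from the dual Steenrod algebra, together with the Frobenius of $\HP^2$, which shows that $\mu$ has trivial Hurewicz image.
The lower bound comes from applying $\Psi$ to the maps $\varphi^i$ in characteristic $0$.
This proves (1) over $\Z$.
A map out of $\kw_{(2)}$ is then just a power series in $p$, so no separate construction of Adams operations over $\Z$ is needed.

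\subsection{Organization}
In \S\ref{sec:prelim} we state the results that we import.
Base change, the Thom spectrum $\MSL_3$, and the upper bound are treated in \S\ref{sec:kw}, \S\ref{sec:thom} and \S\ref{sec:char2}; each of these opens with a summary of what is used later.
We prove the main theorem in \S\ref{sec:main} and draw consequences in \S\ref{sec:app}.

\subsection{Conventions}
Schemes are quasi-compact and quasi-separated, and smooth schemes are taken to be separated over the base.
We write $\upi_m(E)_n$ for the Nisnevich sheaf associated with $X\mapsto[\Sigma^m\Sigma^\infty_+X,\Gmp n\wedge E]$, and $\pi_m(E)_n$ for the value of this presheaf on the base.
For $\eta$-periodic spectra we identify $\Sigma^{a,b}$ with $\Sigma^{a-b}$ and drop $n$.
A free module is a sum of suspensions of the ring.

\section{Preliminaries and recollections}\label{sec:prelim}

\subsection{The homotopy $t$-structure}
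The category $\SH(S)_{\ge0}$ is generated under colimits and extensions by the objects $\Gmp n\wedge\Sigma^\infty_+X$, for $n\in\Z$ and $X$ smooth.
Pullback preserves it, so pushforward preserves $\SH(-)_{<0}$.
Truncation commutes with essentially smooth pullback.
If $S$ has finite dimension, equivalences and connectivity are detected on residue fields.
See \cite[Appendix B]{BHo}.

Over a field the $t$-structure is detected by the homotopy sheaves, which are unramified, and $\HW:=\one[\eta^{-1}]_{\le0}$ is the homotopy module $\ul W[\eta^{\pm1}]$ \cite{Mor12}.
Smashing with $\HW$ does not change the lowest homotopy sheaf of a bounded below $\eta$-periodic spectrum.
It is therefore conservative on such spectra; we call this the \emph{Hurewicz theorem}.

\subsection{Witt theory}\label{subsec:KW}
By \cite{CHN} there are $\mathcal E_\infty$-rings $\KO$ and $\KW=\KO[\eta^{-1}]$, stable under base change, and a ring map $\KO\to\KGL$.
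On regular noetherian schemes of finite dimension they represent symmetric Grothendieck--Witt theory and $L$-theory, and they satisfy absolute purity.
There is an $\mathcal E_\infty$-map $\MSL\to\KO$ over $\Z$ \cite{HL}, and hence one to $\kw$.

The coefficients are as follows (see \cite{CDH,KRO,Ron26}).
We have
\[ \pi_*\KW_\Z=\Z[\beta^{\pm1},\xi]/(2\xi,\xi^2),\qquad|\beta|=4,\ |\xi|=1. \]
Over a field, $\upi_*\KW$ is $\ul W[\beta^{\pm1}]$ in characteristic $\ne2$.
In characteristic $2$, where symmetric and skew-symmetric forms agree, it is $\ul W[\mu^{\pm1}]$ with $\mu^2=\beta$.
In both cases the unit induces $\HW\simeq(\KW_{\ge0})_{\le0}$.

Let $b\in\KO^{4,2}(\HP^\infty_\Z)$ be the class of the tautological symplectic bundle $\gamma$ minus the trivial symplectic plane.
Its image in $\KW^2(\HP^\infty)$ lifts uniquely to a reduced class $b\in\kw^2(\HP^\infty)$, since $\Sigma^\infty\HP^\infty$ is $2$-connective.

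\subsection{Fields of characteristic $\ne2$}\label{subsec:BH}
Over such a field $k$ we use the following from \cite{BH20}.
\begin{enumerate}
\item[(a)] There is a ring endomorphism $\psi^3$ of $\kw_{(2)}$ with $\psi^3(\beta)=9\beta$ and $\psi^3(b)=b-\beta b^3/3$ (Theorem 3.1, Remark 4.18).
\item[(b)] There is a unique $\varphi$ with $\beta\varphi=\psi^3-1$. The unit lifts uniquely to $\fib(\varphi)$, and \eqref{eq:main} is a fiber sequence (Corollary 7.2, Theorem 7.8).
\item[(c)] The $\HW_{(2)}$-module $\HW\wedge\kw_{(2)}$ is free on one generator in each degree $4i\ge0$. A class $x$ of degree $4i$ is a generator if and only if $\varphi^i(x)$ is a unit of $\pi_0=\W(k)_{(2)}$ (Proposition 7.7).
\end{enumerate}

\subsection{Witt $K$-theory}
Over a field, let $\uK$ be the image of $\ul K^{MW}\to\HW$.
It is a ring in the heart whose $n$-th sheaf is the power $\ul I^n$ of the fundamental ideal, with $\ul I^n=\ul W$ for $n\le0$.
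We have $\uK[\eta^{-1}]=\HW$ and $\uK/\eta=\uk$, which is mod $2$ Milnor $K$-theory \cite{OVV,Kat82}.
For a field $F$ of characteristic $\ne2$ it follows that $\I^n(F)=0$ when $n>\mathrm{cd}_2F$.
In characteristic $2$ we have $\I^n(F)=0$ when $2^n>[F:F^2]$ \cite{Mil71}.

Write $H$ for mod $2$ motivic cohomology.
In characteristic $\ne2$ we have $\uk=H/\tau$, where $\tau\in\pi_1(H)_1$ is the class of the root of unity $-1$.
In characteristic $2$ we have $\uk=H$ \cite{GL00}.

\subsection{Framed transfers}\label{subsec:framed}
A framed correspondence from $Y$ to $X$ consists of a finite syntomic $Y$-scheme $Z$, a map $Z\to X$, and a path from the cotangent complex $\mathbb L_{Z/Y}$ to $0$ in the $K$-theory space $K(Z)$.
These form a space $h^\fr(X)(Y)$.
By \emph{framed presheaves} we mean the category of \cite{EHKSY1} generated under sifted colimits by the $h^\fr(X)$, for $X$ smooth.
We evaluate presheaves on essentially smooth schemes by taking colimits.

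There is an adjunction $\Sigma^\infty_\fr\dashv\Omega^\infty_\fr$ between framed presheaves and $\SH(S)$.
Here $\Omega^\infty_\fr$ refines $\Omega^\infty$, and $\Sigma^\infty_\fr$ commutes with base change and sends $h^\fr(X)$ to $\Sigma^\infty_+X$ \cite[Theorem 18]{Hoy21}.
Let $k$ be a perfect field, $F/k$ finitely generated, and $G$ a grouplike framed presheaf over $k$.
The recognition principle \cite[\S\S3.4--3.5]{EHKSY1} gives
\begin{equation}\label{eq:recognition}
\upi_m(\Sigma^\infty_\fr G)_0(F)\simeq\pi_m|G(\Delta^\bullet_F)|.
\end{equation}
It also shows that $\upi_0(\Sigma^\infty_+X)_0(F)$ is generated by framed correspondences from $\Spec F$ to $X$.

\begin{lemma}\label{lem:presentation}
Let $S$ be noetherian of finite dimension, and let $E\in\SH(S)$ have no negative homotopy sheaves.
Put $G_r=\Omega^\infty_\fr(\Gmp r\wedge E)$.
Then $E\simeq\colim_r\Gmp{-r}\wedge\Sigma^\infty_\fr G_r$.
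In particular $E$ is connective.
\end{lemma}
\begin{proof}
We always have $E\simeq\colim_r\Sigma^{-2r,-r}\Sigma^\infty_\fr\Omega^\infty_\fr\Sigma^{2r,r}E$.
Suspension of framed presheaves is sectionwise delooping.
So by hypothesis $\Sigma^rG_r\to\Omega^\infty_\fr\Sigma^{2r,r}E$ is an equivalence on Nisnevich stalks, and $\Sigma^\infty_\fr$ inverts it.
\end{proof}

\section{Connective Witt theory over the integers}\label{sec:kw}

\subsection{Summary}
\begin{theorem}\label{thm:basechange}
Let $D$ be a Dedekind domain of characteristic $0$ with finite residue fields, and $T=(\KW_D)_{\ge0}$.
\begin{enumerate}
\item For every point $x$ of $\Spec D$ we have $x^*T\simeq(\KW_x)_{\ge0}$.
\item For every closed point $i$, the purity map $\Sigma^{-2,-1}i^*T\to i^!T$ of \cite{DJK} is an equivalence.
\end{enumerate}
\end{theorem}

Taking $D=\Z$ shows that $\kw_k=(\KW_k)_{\ge0}$ for prime fields $k$, and hence for all fields.
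For general $D$, the map $\kw_D\to T$ is then an equivalence on residue fields.
This gives Theorem \ref{thm:intro}(3).

\begin{corollary}\label{cor:kwZ}
We have $\pi_*\kw_\Z=\Z[\beta,\xi]/(2\xi,\xi^2)$.
\end{corollary}
\begin{proof}
The map $\pi_m\kw\to\pi_m\KW$ is bijective for $m\ge0$ and injective for $m=-1$.
For $m\le-2$, use the exact sequence $\bigoplus_\ell\pi_{m+1}\kw_{\F_\ell}\to\pi_m\kw_\Z\to\pi_m\kw_\Q$ provided by purity.
\end{proof}

In the rest of this section $\cO$ is a henselian discrete valuation ring with uniformizer $\varpi$, finite residue field $k$, and fraction field $L$ of characteristic $0$.
Thus $\mathrm{cd}_2L=2$.
Let $i$ and $j$ be the inclusions of the closed and generic points.
The functor $\Psi=i^*j_*\colon\SH(L)\to\SH(k)$ is lax monoidal and preserves colimits.

\begin{proposition}\label{prop:nearby}
The homotopy sheaves of $\Psi(\HW)$ lie in degrees $0$ and $2$, and $\upi_0\Psi(\HW)\ne0$.
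The spectrum $\Psi((\KW_L)_{\ge0})$ is connective.
\end{proposition}

\subsection{Henselized simplices}
Let $F/k$ be finitely generated.
Choose a smooth $\cO$-scheme whose special fiber has function field $F$, and let $R$ be its local ring at that point.
Let $B_q$ be the henselization of the coordinate ring of $\Delta^q_R$ along $(\varpi)$.
Then $B_\bullet$ is a simplicial ring with $\Spec(B_\bullet/\varpi)=\Delta^\bullet_F$.
The next lemma is in the spirit of the framed localization theorem \cite{Hoy21}; compare also \cite{DKO}.

\begin{lemma}\label{lem:simplices}
For every framed presheaf $G$ over $\cO$, the map $|G(B_\bullet)|\to|(i^*G)(\Delta^\bullet_F)|$ is an equivalence.
\end{lemma}
\begin{proof}
Both sides preserve sifted colimits in $G$, so let $G=h^\fr(X)$.
This is the restriction of a functor $h$ on all $\cO$-algebras that preserves filtered colimits.
The map in question is $|h(B_\bullet)|\to|h(B_\bullet/\varpi)|$.

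\emph{Step 1: this is an equivalence for any functor $h$ that is left Kan extended from smooth $\cO$-algebras.}
By passing to colimits we may assume $h=\Hom(A,-)$ with $A$ smooth.
The ring $B_1$ has an element with faces $0$ and $1$, so $B_\bullet$ is contractible.
Hence so is $\varpi B_\bullet\simeq B_\bullet$, and $B_\bullet\to B_\bullet/\varpi$ is a trivial Kan fibration.
Its relative matching maps are thus surjective ring maps.
Their kernels lie in $\varpi B_q$, so they are henselian surjections.
Maps from $A$ lift along henselian surjections, and $\Hom(A,-)$ preserves limits.
Therefore $h(B_\bullet)\to h(B_\bullet/\varpi)$ is a trivial Kan fibration.

\emph{Step 2: $h^\fr(X)$ is left Kan extended from smooth $\cO$-algebras.}
Forgetting the framing maps $h^\fr(X)$ to the stack of finite syntomic schemes with a map to $X$.
This is a smooth algebraic stack with quasi-affine diagonal.
Such stacks are left Kan extended from smooth algebras \cite[Proposition A.0.4]{EHKSY3}, that is, they are colimits of smooth affine schemes.
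By universality of colimits we may fix a smooth $\cO$-algebra $A$ and a finite syntomic $A$-scheme $Z$.
We must show that
\[ h_A(C)=\{\text{paths from $\mathbb L_{Z/A}$ to $0$ in $K(Z_C)$}\} \]
is left Kan extended from smooth $A$-algebras.
This holds for $C\mapsto K(Z_C)$: it is the group completion of the smooth stack of vector bundles on $Z_C$, and group completion preserves sifted colimits.

Given $C$, construct an augmented simplicial $A$-algebra $C_\bullet\to C$ by induction.
Take $C_q$ to be a polynomial algebra over the latching object that surjects onto the matching object, henselized along the kernel.
Each $C_q$ is ind-smooth, and the matching maps and the maps $C_q\to C$ are henselian surjections.
As in Step 1, $|\Hom(A',C_\bullet)|\simeq\Hom(A',C)$ for $A'$ smooth over $A$.
So if a functor $g$ preserves filtered colimits, its left Kan extension from smooth algebras has value $|g(C_\bullet)|$ at $C$.
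In particular $|K(Z_{C_\bullet})|\simeq K(Z_C)$.

Projective modules lift uniquely up to isomorphism along henselian surjections, so $K_0(Z_{C_q})\simeq K_0(Z_C)$ for all $q$.
If $\mathbb L_{Z/A}$ is nonzero in this group, all the path spaces are empty.
Otherwise we restrict to the components of $0$.
Realization commutes with pullbacks over a levelwise connected simplicial space \cite[Lemma 5.5.6.17]{HA}, so again $|h_A(C_\bullet)|\simeq h_A(C)$.
\end{proof}

\subsection{Nearby cycles}
\begin{proof}[Proof of Proposition \ref{prop:nearby}]
\emph{Step 1: Milnor $K$-theory.}
Spitzweck's ring spectrum $H\in\SH(\cO)$ is stable under base change, and $i^!H\simeq\Sigma^{-2,-1}i^*H$ as modules \cite{Spi18}.
It has no negative homotopy sheaves \cite{Gei04}.
The class $\tau$ is defined over $\cO$; put $\kappa=H/\tau$.
Then $j^*\kappa=\uk$, and localization gives a cofiber sequence
\begin{equation}\label{eq:kappa}
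\kappa\to j_*\uk\to i_*(\Gmp{-1}\wedge i^*\kappa).
\end{equation}
If $k$ has odd characteristic then $i^*\kappa=\uk$.
If it has characteristic $2$ then $i^*\tau=0$, and $i^*\kappa=\uk\oplus\Sigma^2\Gmp{-1}\wedge\uk$.
Applying $i^*$ to \eqref{eq:kappa}, we see that $\Psi(\uk)$ has homotopy sheaves only in degrees $0$ and $2$, and that $\upi_0\Psi(\uk)\ne0$.

\emph{Step 2: connectivity.}
Let $Y$ be the henselization of a smooth $\cO$-scheme at a point.
By \eqref{eq:kappa}, $H^s(Y_L,\uk_n)=0$ for $s>0$.
On a smooth $L$-scheme of dimension $e$ we have
\begin{equation}\label{eq:cd}
\ul I^n=0\quad\text{for }n>e+2.
\end{equation}
Descending induction on $n$ gives $H^s(Y_L,\ul I^n)=0$ for all $s>0$ and all $n$.
So $j_*\uK$ has no negative homotopy sheaves.
By the Postnikov spectral sequence, neither does $j_*((\KW_L)_{\ge0})$.
Both are connective by Lemma \ref{lem:presentation}, and so are their pullbacks along $i$.

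\emph{Step 3: if $F/k$ has transcendence degree $d$, then $\upi_m(\Psi\uK)_n(F)=0$ for $n>d+m+2$.}
Apply Lemma \ref{lem:presentation} to $j_*\uK$.
Here $G_r$ is the presheaf of abelian groups $X\mapsto\ul I^r(X_L)$, and we obtain
\[ \upi_m(\Psi\uK)_n(F)=\colim_r\upi_m(\Sigma^\infty_\fr i^*G_r)_{n-r}(F). \]
For $r\ge n$, unramifiedness embeds the $r$-th term in $\upi_m(\Sigma^\infty_\fr i^*G_r)_0(F')$, where $F'=F(t_1,\dots,t_{r-n})$.
Form $B_\bullet$ for the field $F'$.
By \eqref{eq:recognition} and Lemma \ref{lem:simplices}, the last group is $\pi_m|G_r(B_\bullet)|$, a subquotient of $G_r(B_m)$.
Now $B_m[1/\varpi]$ is a filtered colimit of smooth $L$-algebras of dimension $d+r-n+m$.
So $G_r(B_m)=0$ by \eqref{eq:cd}, as soon as $n>d+m+2$.

\emph{Step 4.}
Consider the exact sequence
\[ \upi_{m+1}(\Psi\uk)_n\to\upi_m(\Psi\uK)_{n+1}\xrightarrow{\eta}\upi_m(\Psi\uK)_n\to\upi_m(\Psi\uk)_n. \]
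For $m\ne0,2$ the map $\eta$ is surjective by Step 1, so $\upi_m(\Psi\uK)=0$ by Step 3.
For $m=0$ the map $\eta$ is injective, and $\upi_0(\Psi\uK)$ surjects onto $\upi_0(\Psi\uk)\ne0$.
We conclude since $\Psi(\HW)=\Psi(\uK)[\eta^{-1}]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:basechange}]
By essentially smooth base change we may assume $D=\cO$.
Put $N_L=(\KW_L)_{<0}$ and $N_k=(\KW_k)_{<0}$.
The spectrum $N_L$ is a filtered colimit of finite extensions of the $\Sigma^{-4r}\HW$ with $r\ge1$.
Hence $\Psi N_L\in\SH(k)_{\le-2}$ by Proposition \ref{prop:nearby}.
It follows that $\KW_k\to\Psi\KW_L\to\Psi N_L$ factors through $N_k$.
Gluing, we obtain a map
\[ \KW_\cO\simeq j_*\KW_L\times_{i_*\Psi\KW_L}i_*\KW_k\longrightarrow N:=j_*N_L\times_{i_*\Psi N_L}i_*N_k. \]
Its fiber restricts to $(\KW_L)_{\ge0}$ and to $(\KW_k)_{\ge0}$, so is connective.
Also $N\in\SH(\cO)_{<0}$, being a limit of such objects.
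So the fiber is $T$, which proves (1).

For (2), note that $i^!E=\fib(i^*E\to\Psi j^*E)$.
Since $N_k\in\SH(k)_{\le-2}$, we get $i^!N\in\SH(k)_{\le-2}$.
Proposition \ref{prop:nearby} gives $i^!T\in\SH(k)_{\ge-1}$.
Thus $i^!T=(i^!\KW)_{\ge-1}$.
The purity map for $T$ is therefore the $(-1)$-connective cover of the purity map for $\KW$, which is an equivalence.
\end{proof}

\section{The Thom spectrum $\MSL_3$}\label{sec:thom}

\subsection{Summary}
Put $M=\MSL_3[\eta^{-1}]$ and $Q=\MSL_2[\eta^{-1}]$, and let $c\colon Q\to M$ be the canonical map.
These spectra are connective and stable under base change.
The zero section gives $\Sigma^\infty\HP^\infty[\eta^{-1}]\simeq\Sigma^2Q$ \cite[Lemma 4.14]{BH20}.

\begin{proposition}\label{prop:M}
Over $\Z$, and hence over any base, the following hold.
\begin{enumerate}
\item The $\kw$-module $\kw\wedge M$ is free on classes $e_{2i}$ of degree $4i$, for $i\ge0$.
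The dual classes $U_i\in\kw^{4i}(M)$ satisfy $c^*U_i=b^{2i+1}$.
We put $u=U_0$, so that $U_i=p^iu$.
\item There are classes $V_i\in\kw_{(2)}^{4i}(M)$ such that $V_0=u$, $V_1=-\frac13U_1$, and $\langle V_i,e_{2i}\rangle$ is a unit of $\Z_{(2)}$.
Over any field of characteristic $\ne2$ they satisfy $\varphi^i\circ u=V_i$.
\item The map $c$ has a section.
\end{enumerate}
\end{proposition}

\begin{corollary}\label{cor:away}
Over a field of characteristic $\ne2$, the map $u\colon M_{(2)}\to\kw_{(2)}$ is an equivalence.
\end{corollary}
\begin{proof}
Consider $u_*e_{2i}\in\pi_{4i}(\HW\wedge\kw_{(2)})$.
We have $\varphi^i(u_*e_{2i})=\langle V_i,e_{2i}\rangle$, which is a unit.
By \S\ref{subsec:BH}(c) the classes $u_*e_{2i}$ form a basis.
So $\HW\wedge u$ is a $2$-local equivalence, and we apply the Hurewicz theorem.
\end{proof}

\subsection{Proof of Proposition \ref{prop:M}}
(1) Let $A$ be an $\eta$-periodic $\MSL$-algebra, and $e\in A^2(\HP^\infty)$ the Euler class of $\gamma$.
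Then $A\wedge\Sigma^\infty_+\HP^\infty$ is free on the classes dual to $1,e,e^2,\dots$.
The map to $A\wedge\Sigma^\infty_+B\SL_3$ is the projection onto the summand spanned by the duals of the even powers.
This is \cite[Theorem 10]{Ana15} in the form of \cite[Lemma 4.16]{BH20}; it holds over any base, as explained in \cite[\S4.1]{BH20}.
By the Thom isomorphism, $A\wedge Q\to A\wedge M$ is the projection onto the summand spanned by the duals of $e,e^3,e^5,\dots$.

Take $A=\kw_\Z$.
By Corollary \ref{cor:kwZ} we have $\pi_{4r+2}A=0$, so $b$ is an odd power series in $e$.
Its leading coefficient is an integer that is a unit in $\W(\Q)$, hence is $\pm1$.
We may therefore use $b$ in place of $e$.
The class $p$ is defined to be the one restricting to $b^2$.

(2) Let $\psi$ be the endomorphism of the ring $\Z_{(2)}[\beta,b]$ with $\psi(\beta)=9\beta$ and $\psi(b)=b-\beta b^3/3$.
Put $\phi=(\psi-1)/\beta$.
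Then
\[ \phi(\beta x)=8x+9\beta\phi(x)\qquad\text{and}\qquad\phi(b^n)\equiv-\tfrac n3\,b^{n+2}\pmod\beta. \]
So $\phi$ preserves the ideal $(2,\beta)$, and $\phi^i(b)\equiv b^{2i+1}$ modulo this ideal.
By homogeneity,
\[ \phi^i(b)=\sum_{r\ge0}c_{i,r}\beta^rb^{2i+2r+1}\quad\text{with}\quad c_{i,r}\in\Z_{(2)},\ c_{i,0}\in\Z_{(2)}^\times. \]
Define $V_i=\sum_rc_{i,r}\beta^rU_{i+r}$.
Then $\langle V_i,e_{2i}\rangle=c_{i,0}$.
Over a field of characteristic $\ne2$, multiplication by $\beta$ is injective on $\kw_{(2)}^*(\HP^\infty)$.
So \S\ref{subsec:BH}(a,b) give $\varphi^i(b)=\phi^i(b)$, that is, $c^*(\varphi^i\circ u)=c^*V_i$.
By (1), $c^*$ is injective.

(3) The complement of the zero section in $\gamma_3$ is motivically equivalent to $B\SL_2$.
After inverting $\eta$ we thus have a cofiber sequence
\[ \Sigma^2M\to\Sigma^\infty_+\HP^\infty\to\Sigma^\infty_+B\SL_3. \]
Projecting to $\Sigma^\infty\HP^\infty=\Sigma^2Q$ yields $s\colon M\to Q$.
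Over a field, $\HW_{4i+2}(B\SL_3)=0$, so $s$ is surjective on $\HW_{4i}$.
It is then bijective there, both modules being free of rank one.
The map $c$ is also bijective on $\HW_{4i}$.
By the Hurewicz theorem $cs$ is an equivalence over every field, and hence over $\Z$. \qed

\section{The $\HW$-homology of $\kw$ in characteristic $2$}\label{sec:char2}

\subsection{Summary}
In this section the base is $\F_2$.
Thus $\pi_{**}H=\F_2$, $\pi_{**}\uK=\F_2[\eta]$ and $\pi_*\HW=\F_2$.
In particular cellular modules over $H$ or over $\HW$ are free.

\begin{theorem}\label{thm:upper}
The $\HW$-module $\HW\wedge\kw$ is free.
It has at most one generator in each degree $4i\ge0$, and none in other degrees.
\end{theorem}

We use two external results.
First, $\uK$ is effective \cite{Ber26}.
Second, by \cite[\S1.2]{BH26}, $H\wedge H$ is a free $H$-module with
\[ \mathcal A:=\pi_{**}(H\wedge H)=\Lambda(\tau_0,\tau_1,\dots)\otimes\F_2[\xi_1,\xi_2,\dots]. \]
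Here $\tau_i\in\pi_{2^i}(H\wedge H)_{1-2^i}$ and $\xi_i\in\pi_{2^i-1}(H\wedge H)_{1-2^i}$ are the usual classes, defined by the coaction on the cohomology of $B\mu_2$ (see \cite{Spi18,FS18}).
Coassociativity of that coaction gives Milnor's formulas
\[ \Delta\xi_n=\sum_i\xi_{n-i}^{2^i}\otimes\xi_i,\qquad\Delta\tau_n=\tau_n\otimes1+\sum_i\xi_{n-i}^{2^i}\otimes\tau_i. \]

\subsection{A cellularity criterion}
The first lemma is a variant of Levine's description of the slice filtration by symbols \cite{Lev11}.

\begin{lemma}\label{lem:symbols}
Let $E$ be an effective, connective $\uK$-module, and $F/\F_2$ a finitely generated field of transcendence degree $d$.
Then $\upi_0(E)_n(F)=0$ for $n>d$.
\end{lemma}
\begin{proof}
Choose a map $\bigoplus_\alpha\Sigma^\infty_+X_\alpha\to E$ that is surjective on $\upi_0(-)_0$.
Its cofiber is effective with $\upi_m(-)_0=0$ for $m\le0$, and so is $1$-connective \cite[\S3]{Bac17}.
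The map is thus surjective on every $\upi_0(-)_n$.
It suffices to show that any $x\colon\Sigma^\infty_+X\to E$ vanishes on $\upi_0(-)_n(F)$.

By \S\ref{subsec:framed}, $\upi_0(\Sigma^\infty_+X)_n(F)$ is generated by the images of framed correspondences
\[ \Spec F\leftarrow Z\xrightarrow{(g,a_1,\dots,a_n)}X\times(\mathbb A^1\setminus0)^n. \]
Framed transfers are given by Gysin maps \cite[\S3.3]{EHKSY2}.
So $x$ sends such a generator to the transfer of $[a_1]\cdots[a_n]\cdot g^*x\in\pi_0(E_Z)_n$.
Since $\SH(Z)\simeq\SH(Z_{\mathrm{red}})$, the symbol $[a_1]\cdots[a_n]$ acts through $\prod_z\I^n(F_z)$, where the $F_z$ are the residue fields of $Z$.
These are finite over $F$, so $[F_z:F_z^2]=2^d$ and $\I^n(F_z)=0$.
\end{proof}

Call an $H$-module \emph{small} if it is a sum of modules $\Sigma^m\Gmp a\wedge H$ with $m,a\ge0$, finitely many for each $m$.
Small modules are closed under retracts and cofibers.

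\begin{lemma}\label{lem:cells}
Let $E$ be an effective, connective $\uK$-module such that $E/\eta$ is small.
Then $E[\eta^{-1}]$ is a free $\HW$-module.
Moreover $\dim\pi_mE[\eta^{-1}]$ is at most the dimension of the homology of the $\eta$-Bockstein at $\pi_m(E/\eta)_*$.
\end{lemma}
\begin{proof}
We construct $E=C_0\to C_1\to\cdots$ such that $C_m$ is effective and $m$-connective and $C_m/\eta$ is small.
Given $C_m$, we have $\upi_m(C_m/\eta)=\upi_m(C_m)/\eta$.
Lift a basis of $\pi_m(C_m/\eta)_*$ to $\pi_m(C_m)_*$.
This gives a map to $C_m$ from a finite sum of modules $\Sigma^m\Gmp a\wedge\uK$ with $a\ge0$.
Let $C_{m+1}$ be its cofiber.
It is effective because $\uK$ is, and $C_{m+1}/\eta$ is small and $(m+1)$-connective.
So $\eta$ is surjective on $\upi_m(C_{m+1})_*$.
By Lemma \ref{lem:symbols} this homotopy module vanishes on each field in large weights, and hence it is zero.

It follows that $E=\colim_m\fib(E\to C_m)$ is a cellular $\uK$-module with finitely many cells in each degree $m$.
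So $E[\eta^{-1}]$ is free, and $P=\pi_m(E)_*$ is a finitely generated graded $\F_2[\eta]$-module.
Its rank is $\dim\pi_mE[\eta^{-1}]$.
The exact couple of $\eta$ embeds $P/(\eta P+\ker\eta)$ in the Bockstein homology, and the dimension of this quotient is at least the rank.
\end{proof}

\subsection{The Bockstein homology}
The following computation is modeled on \cite[\S6]{BH20}.

\begin{lemma}\label{lem:HWHW}
The $\HW$-module $\HW\wedge\HW$ is free.
It has at most one generator in each degree $m\equiv0,3\pmod4$, and none in other degrees.
\end{lemma}
\begin{proof}
Let $\delta\colon H\to\Sigma^{2,1}H$ be the Bockstein of $\uK/\eta=H$.
Since $\eta$ vanishes in $\pi_{**}H$, we have
\[ H\wedge H\simeq(H\wedge\uK)\oplus\Sigma^{2,1}(H\wedge\uK). \]
So $H\wedge\uK$ is small, and $\pi_{**}(H\wedge\uK)$ is both the kernel and the image of $\id\wedge\delta$ on $\mathcal A$.
In particular $\delta\ne0$.
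As $\xi_1$ spans $\mathcal A$ in bidegree $(2,1)$, the operation $\delta$ is dual to $\xi_1$.

Apply Lemma \ref{lem:cells} to $E=\uK\wedge\uK$.
We must find the homology of $\delta\wedge\id$ on $\ker(\id\wedge\delta)$; by symmetry the two operators may be interchanged.
They are obtained by pairing $\delta$ with one of the two tensor factors of $\Delta$.
Hence they are the derivations $d'$ and $d''$ given by
\[ d'\xi_1=1,\quad d'\tau_1=\tau_0,\qquad d''\xi_n=\xi_{n-1}^2\quad(n\ge1,\ \xi_0=1), \]
and vanishing on the other generators.
Put $\theta=\tau_1+\tau_0\xi_1$.
Then
\[ \ker d'=\Lambda(\tau_0,\theta)\otimes\Lambda(\tau_2,\tau_3,\dots)\otimes\bigotimes_{n\ge1}\F_2[\xi_n^2]\{1,\xi_{n+1}\}. \]
This is a tensor product of complexes for $d''$.
Since $d''\theta=\tau_0$, the first factor has homology $\F_2\{1,\tau_0\theta\}$, in degrees $0$ and $3$.
The second has zero differential, and one basis element in each degree $4i\ge0$.
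Each remaining factor has homology $\F_2$.
\end{proof}

\subsection{Frobenius}
\begin{lemma}\label{lem:frob}
The image of $\mu$ in $\pi_2(\HW\wedge\kw)$ is zero.
\end{lemma}
\begin{proof}
Let $\Fr$ be the absolute Frobenius of $\HP^2$, a pointed map over $\F_2$.
In $\KO$-cohomology write $\Fr^*b=a_1b+a_2b^2$, with $a_1\in\pi_{0,0}\KO$ and $a_2\in\pi_{4,2}\KO$.
Both groups are $\mathrm{GW}(\F_2)=\Z$.
They are detected by the rank, and they map to $\pi_*\KW$ by reduction modulo $2$.

Up to sign, $b$ maps to $x=[\gamma]-2$ in $K_0(\HP^2)=\Z[x]/x^3$.
On $K_0$ the map $\Fr^*$ is the second Adams operation, so $\Fr^*x=[\gamma]^2-4=4x+x^2$.
Thus $a_1$ is even and $a_2$ is odd.
We conclude that $\Fr^*b=\mu b^2$ in $\kw^*(\HP^2)\subset\KW^*(\HP^2)$.

Put $A=\HW\wedge\kw$, and let $b_L,b_R\in A^2(\HP^2)$ be the images of $b$ coming from the two factors.
Both $\{b_L,b_L^2\}$ and $\{b_R,b_R^2\}$ are bases of the reduced $A$-cohomology.
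We have $\Fr^*b_L=0$, because $\pi_2\HW=0$.
Hence $\Fr^*$ vanishes on reduced $A$-cohomology.
In particular $\mu b_R^2=\Fr^*b_R=0$, and so $\mu=0$ in $\pi_2A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
We have $\HW=\kw/\mu$, so Lemma \ref{lem:frob} gives an equivalence of $\HW$-modules
\[ \HW\wedge\HW\simeq(\HW\wedge\kw)\oplus\Sigma^3(\HW\wedge\kw). \]
By Lemma \ref{lem:HWHW}, $\HW\wedge\kw$ is free with at most one generator in each degree.
If there is one in degree $m$, then both $m$ and $m+3$ are congruent to $0$ or $3$ modulo $4$.
This forces $4\mid m$.
\end{proof}

\section{Main theorem}\label{sec:main}

The next proof transports operations from characteristic $0$ to characteristic $2$, as is done for Steenrod operations in \cite{FS18,AE25}.

\begin{proposition}\label{prop:F2}
Over $\F_2$, the map $u\colon M\to\kw$ is an equivalence.
\end{proposition}
\begin{proof}
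By Theorem \ref{thm:upper}, Proposition \ref{prop:M}(1) and the Hurewicz theorem, it suffices to show that $u_*e_{2r}\in\pi_{4r}(\HW\wedge\kw)$ is nonzero for every $r$.

Use the notation of \S\ref{sec:kw}, with $\cO$ the henselization of $\Z_{(2)}$.
Neither $L$ nor $\F_2$ is orderable, so $\eta$-periodic spectra over these fields are $2$-local.
By Proposition \ref{prop:nearby}, $B=\Psi(\HW_L)_{\le0}$ is a nonzero commutative ring in the heart of $\SH(\F_2)$.
The transformation $i^*\to\Psi j^*$ gives ring maps $\kw_{\F_2}\to\Psi(\kw_L)\to B$, and their composite factors through $\HW$.
Define
\[ \theta_r\colon\kw_{\F_2}\to\Psi(\kw_L)\xrightarrow{\Psi(\varphi^r)}\Sigma^{4r}\Psi(\kw_L)\to\Sigma^{4r}B. \]
The maps $u$ and $V_r$ are defined over $\cO$, and $\varphi^r\circ u=V_r$ over $L$.
By naturality, $\theta_r\circ u$ is therefore the image of $V_r$ under $\kw_{\F_2}\to B$.
Hence the composite
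\[ \HW\wedge\kw\xrightarrow{\id\wedge\theta_r}\Sigma^{4r}\HW\wedge B\to\Sigma^{4r}B \]
sends $u_*e_{2r}$ to $\langle V_r,e_{2r}\rangle=1\ne0$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $S$ be any scheme.
\begin{enumerate}
\item The map $u\colon M_{(2)}\to\kw_{(2)}$ is an equivalence.
\item Put $\varphi=V_1\circ u^{-1}$ and $\psi^3=1+\beta\varphi$.
Over fields of characteristic $\ne2$ these are the maps of \S\ref{subsec:BH}.
Over $\Z$, each is the unique extension of the corresponding map over $\Q$.
Moreover $\psi^3$ is a homotopy ring map, and $\psi^3(\beta)=9\beta$.
\item There is a fiber sequence $\one[\eta^{-1}]_{(2)}\to\kw_{(2)}\xrightarrow{\varphi}\Sigma^4\kw_{(2)}$, whose first map is the unit.
\end{enumerate}
\end{theorem}
\begin{proof}
Everything is pulled back from $\Z$, so let $S=\Spec\Z$.

(1) We check this on residue fields, using Theorem \ref{thm:basechange}, Corollary \ref{cor:away} and Proposition \ref{prop:F2}.

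(2) The first claim follows from Proposition \ref{prop:M}(2).
By (1) and Proposition \ref{prop:M}(1), the group $[\kw_{(2)}^{\wedge n},\Sigma^{4i}\kw_{(2)}]$ is a product of groups of the form $\pi_{4r}\kw_{(2)}$.
By Corollary \ref{cor:kwZ} it injects into the corresponding group over $\Q$.
This gives uniqueness.
It also shows that $\psi^3$ is unital and multiplicative and that $\psi^3(\beta)=9\beta$, because these identities hold over $\Q$.
For the same reason $\varphi^i\circ u=V_i$ over $\Z$.

(3) Since $\pi_{-4}\kw=0$, the unit lifts to a map $\one[\eta^{-1}]_{(2)}\to\fib(\varphi)$.
By \S\ref{subsec:BH}(b) this is an equivalence over the residue fields of characteristic $\ne2$.

Over $\F_2$, the classes $x_i=u_*e_{2i}$ form a basis of $\HW\wedge\kw$, and $x_0=1$.
We have $\varphi^i(x_i)=\langle V_i,e_{2i}\rangle=1$.
For $i>0$ it follows that $\varphi(x_i)\ne0$, and so $\varphi(x_i)=x_{i-1}$.
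Thus $\HW\to\HW\wedge\fib(\varphi)$ is an equivalence, and the Hurewicz theorem finishes the proof.
\end{proof}

\section{Applications}\label{sec:app}

We use below that $\SH(S)[\eta^{-1},1/2]$ is the category of sheaves of $\Z[1/2]$-local spectra on the real spectrum of $S$; see \cite{Bac18} and \cite[\S2.7]{BH20}.

\subsection{Stable stems}
\begin{theorem}\label{thm:stems}
\begin{enumerate}
\item Over a field of characteristic $2$ we have $\upi_*\one[\eta^{-1}]\simeq\ul W[\mu,\sigma]/(\sigma^2)$, with $|\mu|=2$ and $|\sigma|=3$.
\item Over $\Z$ we have $\pi_0\one[\eta^{-1}]=\Z$, and the negative homotopy groups vanish.
For $m>0$,
\[ \pi_m\one[\eta^{-1}]\simeq\pi_m^s[1/2]\oplus\begin{cases}\Z/2&m\equiv0,1\pmod4\\0&m\equiv2\pmod4\\\Z_{(2)}/8n&m=4n-1,\end{cases} \]
where $\pi^s_m$ denotes the classical stable stem.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The sphere $\one[\eta^{-1}]$ is already $2$-local here.
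Since $\pi_{-2}\kw=0$, the class $\mu$ lifts to it.
The map $\varphi$ is linear over $\upi_*\one[\eta^{-1}]$ and kills $1$, so it vanishes on $\upi_*\kw=\ul W[\mu]$.
Hence $\upi_*\one[\eta^{-1}]$ is free over $\ul W[\mu]$ on $1$ and the boundary $\sigma$ of $1\in\pi_4\Sigma^4\kw$.
The even homotopy groups inject into $\pi_*\kw$, so $\sigma^2=0$.

(2) With $2$ inverted the groups are $\pi^s_m[1/2]$.
In particular they are torsion for $m>0$, and it suffices to compute them $2$-locally.
We have $\varphi(\xi)\in\pi_{-3}\kw_{(2)}=0$, so $\psi^3(\xi)=\xi$.
Multiplication by $\beta$ is injective on $\pi_*\kw_\Z$.
Therefore $\varphi(\beta^n)=(9^n-1)\beta^{n-1}$ and $\varphi(\xi\beta^n)=0$.
The integers $9^n-1$ and $8n$ have the same $2$-adic valuation.
Now use the long exact sequence and Corollary \ref{cor:kwZ}.
\end{proof}

\subsection{Splitting $\MSp$ and $\MSL$}
By Proposition \ref{prop:M}(3) and Theorem \ref{thm:main}, $\kw_{(2)}$ is a retract of $Q_{(2)}$.
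Since $\SL_2=\mathrm{Sp}_2$, we obtain maps
\[ \kw_{(2)}\to Q_{(2)}\to\MSp[\eta^{-1}]_{(2)}\to\MSL[\eta^{-1}]_{(2)}. \]
Let $X$ be one of the last two spectra, and $\iota\colon\kw_{(2)}\to X$ the composite.
Put $J=\{1,3,4,5,\dots\}$ in the symplectic case, and $J=\{4,6,8,\dots\}$ in the special linear case.

\begin{theorem}\label{thm:split}
There are classes $y_j\in\pi_{2j}X_\Z$, for $j\in J$, such that over any scheme the map
\[ f=\sum_yy\cdot\iota\colon\bigoplus_y\Sigma^{|y|}\kw_{(2)}\to X \]
is an equivalence.
Here $y$ runs over the monomials in the $y_j$.
\end{theorem}
\begin{proof}
Work over $\Z$.
By \cite[Theorem 4.1]{BH20}, $\kw\wedge X$ is a free $\kw_{(2)}$-module with generators in even degrees, finitely many in each.
Let $P$ be the even part of $\pi_*(\kw\wedge X)$.
By Corollary \ref{cor:kwZ} it is degreewise finite free over $\Z_{(2)}$, and $P/2=\pi_*(\kw\wedge X)_\CC$.

By \cite[Lemma 8.4, Theorem 8.8]{BH20}, $\varphi$ is surjective on $P/2$.
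Its kernel is $\pi_*X_\CC=\F_2[\beta][\bar y_j\mid j\in J]$, where $\beta$ comes from $\pi_4\one[\eta^{-1}]_\CC$.
By Nakayama's lemma $\varphi$ is split surjective on $P$, so the $\bar y_j$ lift to its kernel.
By Theorem \ref{thm:main}(3) they lift further, to classes $y_j\in\pi_*X$.

Over $\CC$, the map $\iota$ is $\beta$-linear and preserves the unit.
So $f_\CC$ is an isomorphism on $\pi_*$.
Its source and target are cellular \cite[\S8]{BH20}, so it is an equivalence.
Now $\kw\wedge f$ is a map of free $\kw_{(2)}$-modules with generators in even degrees, finitely many in each.
On even homotopy groups it is an isomorphism modulo $2$, hence an isomorphism.
So $\kw\wedge f$ is an equivalence.
By the Hurewicz theorem, $f$ is an equivalence over every residue field of $\Z$.
\end{proof}

\subsection{The localization at $2$}
\begin{proposition}\label{prop:sharp}
A fiber sequence $\one[\eta^{-1}]\to\kw\to\Sigma^4\kw$ exists in $\SH(S)$ if and only if no residue field of $S$ is orderable.
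\end{proposition}
\begin{proof}
Suppose that no residue field is orderable.
Then $\SH(S)[\eta^{-1},1/2]=0$, so $E/n=0$ for every $\eta$-periodic $E$ and odd $n$.
Thus every $\eta$-periodic spectrum is $2$-local, and Theorem \ref{thm:main} applies.

Otherwise, pull back to a real closed field.
There $\pi_{10}\one[\eta^{-1}][1/2]=\pi^s_{10}[1/2]=\Z/3$.
But $\pi_{10}\kw=0=\pi_{11}\Sigma^4\kw$, so no such sequence exists.
\end{proof}

\end{document}
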